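# Multivariable Lubin–Tate overconvergence and equivariant bundles on the Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/E/\mathbb Q_p$ be finite extensions with $E/\mathbb Q_p$ Galois. We construct an explicit Robba ring in $[E:\mathbb Q_p]$ Lubin–Tate variables whose $(\varphi,\Gamma)$-modules are equivalent to $G_K$-equivariant vector bundles on the Fargues–Fontaine curve $X_E$, and hence to Steingart's $\mathbf B_e$-tuples. The equivalence preserves cohomology, and every Galois representation is overconvergent over this ring. The ring is a union of rings of functions on shrinking tubes, and we prove that no single tube suffices when $E\ne\mathbb Q_p$. In particular, the functor from Berger's multivariable $(\varphi,\Gamma)$-modules to $\mathbf B_e$-tuples is not essentially surjective.

## 1. Introduction

### 1.1. Previous results

Let $\mathrm{Bun}_K$ be the category of $G_K$-equivariant vector bundles on $X_E$. Steingart [St] proves that it is equivalent to the category of $E$-$B$-pairs. For $E\neq\mathbb Q_p$ he proves that it is also equivalent to the category of $G_K$-$\mathbf B_e$-tuples, whose Čech complexes compute Galois cohomology.

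For unramified $K=E$, he constructs a functor from Berger's multivariable $(\varphi,\Gamma)$-modules [B13] to $\mathbf B_e$-tuples. He asks when it is fully faithful and whether it is essentially surjective. More generally, he asks for a category of multivariable $(\varphi,\Gamma)$-modules equivalent to $\mathrm{Bun}_K$. Kisin and Ren [KR] had already suggested using the periods of all conjugates of the Lubin–Tate group.

For the cyclotomic tower, the corresponding equivalence is known [CC, B08, Na]. For the Lubin–Tate tower, the strongest results I know are the following.

* The one-variable Robba ring describes the $E$-analytic objects [KR, B16, Poy], but not all representations [FX].
* For unramified $E$, Berger's multivariable Robba ring describes the crystalline objects [B13].
* All representations [B16], and all equivariant bundles [Por], descend to the locally analytic vectors of perfect period rings. Frobenius is bijective in that setting. Berger expands such vectors in power series with varying centres and asks for the precise structure of the rings they form; see also [GPP, §1.1].
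* Du [Du] proves overconvergence at the perfectoid level for a different multivariable ring, which we do not treat. Kiyohara [Ki] classifies representations over complete multivariable local rings, with no overconvergence condition.

### 1.2. The ring

Let $\pi$ be a uniformiser of $E$, let $q$ be the order of the residue field, and normalise $v(\pi)=1$. Take the Lubin–Tate group with $[\pi](Y)=Y^q+\pi Y$, and let $\chi$ be its character. Let $K_\infty/K$ be its torsion tower, and put $H_K=G_{K_\infty}$ and $\Gamma=\mathrm{Gal}(K_\infty/K)$.

For $\tau\in\mathrm{Gal}(E/\mathbb Q_p)$, let $q_\tau<q$ be the power of $p$ such that $\tau$ induces $x\mapsto x^{q_\tau}$ on the residue field. Take variables $Y_\tau$, with $Y=Y_1$, and set
$$\varphi(Y_\tau)=[\pi]^\tau(Y_\tau),\qquad \gamma(Y_\tau)=[\chi(\gamma)]^\tau(Y_\tau),\qquad t_\tau=\log_{\rm LT}^\tau(Y_\tau).$$
The superscript means that $\tau$ is applied to the coefficients. For $\tau\ne1$ put $Z_\tau=Y_\tau-Y^{q_\tau}$.

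For a rational number $b\ge q$ and an interval $I\subset(0,\infty)$ with rational endpoints and $b\sup I<1$, define the **tube**
$$T_{E,b}^I=\{\,v(Y)\in I,\quad v(Z_\tau)\ge b\,v(Y)\ \text{ for all }\tau\neq1\,\}.$$
For integral $b$ this is an annulus times a closed polydisc.

Let $\mathcal O_E^\dagger$ be the ring of overconvergent Laurent series in $Y$ with integral coefficients. The field of norms of $K_\infty$ lifts to a finite étale extension $\mathcal O_K^\dagger$ of it. For small $\sup I$ this gives a finite étale cover of the annulus $v(Y)\in I$. The cover is an annulus over an unramified extension of $E$, with coordinate $X$. Let $B_K^I$ be its ring of functions, and let $T_{K,b}^I$ be its pullback to the tube. Put
$$R_b^I=\mathcal O(T_{K,b}^I),\qquad \mathcal R_{K,b}=\bigcup_{r>0}R_b^{(0,r]},\qquad \mathcal R_K=\bigcup_b\mathcal R_{K,b}.$$
Let $\mathcal R_K^{\rm int}\subset\mathcal R_K$ be the subring of series in $X^{\pm1}$ and the $Z_\tau$ with integral coefficients. For $E=\mathbb Q_p$ these are the usual Robba rings.

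A **$(\varphi,\Gamma)$-module** over $\mathcal R_K$ or $\mathcal R_{K,b}$ is a finite projective module $M$ with commuting semilinear actions of $\varphi$ and $\Gamma$, such that $\varphi^*M\cong M$. The $\Gamma$-action is required to come from a continuous action on a finite projective model $M_b^{(0,r]}$ over some $R_b^{(0,r]}$. The cohomology of a module over $\mathcal R_K$ is
$$H^i(M)=\varinjlim_{b,r}H^i_{\rm cts}\bigl(\Gamma,\,[M_b^{(0,r]}\xrightarrow{\varphi-1}M_b^{(0,r/q]}]\bigr).$$

Let $\widetilde{\mathcal R}$ be the extended Robba ring of $\mathbb C_p^\flat$ with coefficients in $E$. Evaluation at the Lubin–Tate periods (§2) gives a map $\mathrm{ev}:\mathcal R_K\to\widetilde{\mathcal R}$. The $\varphi$-module $M\otimes\widetilde{\mathcal R}$ defines an object $\mathcal V(M)\in\mathrm{Bun}_K$. Its $\mathbf B_e$-tuple is given by Steingart's formula: a nonempty set $S$ of embeddings is sent to
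$$\Bigl(M\otimes\widetilde{\mathcal R}\bigl[1/\textstyle\prod_{\tau\in S}t_\tau\bigr]\Bigr)^{\varphi=1}.$$

### 1.3. New results

**Theorem A.**

1. *The functor $\mathcal V$ is a tensor equivalence from $(\varphi,\Gamma)$-modules over $\mathcal R_K$ to $\mathrm{Bun}_K$. Hence these modules are equivalent to $E$-$B$-pairs and, if $E\neq\mathbb Q_p$, to $G_K$-$\mathbf B_e$-tuples.*
2. *If $W$ is the $B$-pair of $\mathcal V(M)$, then $H^i(M)\cong H^i(G_K,W)$ for all $i$.*
3. *Continuous representations of $G_K$ on finite free $\mathcal O_E$-modules are equivalent to étale $(\varphi,\Gamma)$-modules over $\mathcal R_K^{\rm int}$.*

In (3), an étale $(\varphi,\Gamma)$-module is a finite free module $M_0$ with commuting semilinear actions, such that $\varphi^*M_0\cong M_0$ and $M_0\otimes\mathcal R_K$ is a $(\varphi,\Gamma)$-module.

The proof rests on an explicit description of the locally analytic vectors in the perfect period rings $\widetilde B_K^I$, whose definition is recalled in §2.

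**Theorem B.** *Let $I$ be a compact interval with endpoints in $q^{\mathbb Z}/(q-1)$. Then $\mathrm{ev}$ is injective on each $R_b^{I/q^n}$, and*
$$(\widetilde B_K^I)^{\rm la}=\bigcup_{b}\ \bigcup_{n\gg0}\varphi^{-n}\bigl(\mathrm{ev}(R_b^{I/q^n})\bigr).$$

The union over $b$ in the definition of $\mathcal R_K$ is necessary.

**Theorem C.** *Let $K=E\neq\mathbb Q_p$.*

1. *For every integer $b\ge q$ there is a potentially crystalline $E$-linear representation $V$ of $G_E$ such that $V\otimes\mathcal O_{X_E}$ does not come from any $(\varphi,\Gamma)$-module over $\mathcal R_{E,b}$.*
2. *Let $E$ be unramified and $\pi=p$. Then Steingart's functor from Berger's multivariable $(\varphi,\Gamma)$-modules to $G_E$-$\mathbf B_e$-tuples is neither essentially surjective nor full.*

Besides the results quoted in §2, we use several known ideas. The Taylor expansion in §3 comes from [BC] and [B16, §5]; what is new there is its convergence on a fixed, Frobenius-stable system of tubes. The iteration in §4.3 is Kedlaya's method (cf. [KL, §7.1]). Coordinates like the $Z_\tau$ also occur in [Ki]. Detecting ramification on tubular neighbourhoods, as we do in §5, is an idea of Abbes and Saito [AS].

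## 2. Tubes and period rings

Let $\Gamma_m=\chi^{-1}(1+p^m\mathcal O_E)\subset\Gamma$ for $m\gg0$. For a Banach representation $U$ of $\Gamma$, write $U_m$ for the Banach space of $\Gamma_m$-analytic vectors, and $v_m$ for its valuation. One has $v_m\le v_{m+1}\le v$. For a fixed locally analytic vector, $v_m=v$ when $m$ is large [B16, §2]. The operators $\nabla_\tau$ on $U^{\rm la}=\bigcup U_m$ are defined by
$$\log\gamma=\sum_\tau\tau(\log\chi(\gamma))\nabla_\tau.$$

We often use that a coherent sheaf with connection on a smooth rigid space over a $p$-adic field is locally free. Thus horizontal subsheaves are subbundles. On a connected space, a horizontal map that is an isomorphism at one point is an isomorphism.

**Lemma 2.1.**

1. *The group $\Gamma$ preserves each tube. Frobenius defines a finite étale surjection $T_{K,b}^{I/q}\to T_{K,b}^I$, and the preimage of a thinner tube $T_{K,b'}^I$ is $T_{K,b'}^{I/q}$.*
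2. *For compact $I$, a continuous semilinear action of $\Gamma$ on a finite $R_b^I$-module is analytic on some $\Gamma_m$.*
3. *On $R_b^I$ one has $\nabla_\tau=\xi_\tau\partial_\tau$, where $\partial_\tau=\partial/\partial Y_\tau$ and $\xi_\tau\in t_\tau\,\mathcal O_E[[Y_\tau]]^\times$.*

*Proof.* (1) It suffices to treat $K=E$. Since $[a]^\tau(Y^{q_\tau})\equiv[a](Y)^{q_\tau}\pmod\pi$, we have $\gamma(Z_\tau)\in(\pi,Z_\tau)$. Also $\gamma(Y)/Y$ is a unit, and
$$\varphi(Y)\equiv Y^q,\qquad\varphi(Z_\tau)\equiv Z_\tau^q\pmod\pi.$$
The claims about tubes follow from $b\sup I<1$. On the open polydisc $\varphi$ is finite and surjective. It is étale because $\tau(\pi)+qY_\tau^{q-1}$ has no zero there.

(2) As $\gamma\to1$, the operator $\gamma-1$ tends to zero on finitely many generators of the affinoid algebra and of the module. It therefore tends to zero in operator norm, and the binomial series gives analyticity.

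(3) Differentiate $\gamma(t_\tau)=\tau(\chi(\gamma))t_\tau$, and use that $dt_\tau/dY_\tau$ is a unit of $\mathcal O_E[[Y_\tau]]$. ∎

Write $W_E$ for the ramified Witt vectors. Let $u\in W_E(\mathcal O_{\mathbb C_p^\flat})$ be the Lubin–Tate period, so that $\varphi(u)=[\pi](u)$ and $g(u)=[\chi(g)](u)$. Normalise $v^\flat(\bar u)=1$ and put
$$v_s\Bigl(\sum\pi^k[x_k]\Bigr)=\inf_k\,\bigl(k+s\,v^\flat(x_k)\bigr).$$
For compact $I$, let $\widetilde B^I$ be the completion of $W_E(\mathcal O_{\mathbb C_p^\flat})[1/\pi,1/[\bar u]]$ for $\inf_{s\in I}v_s$. Put $\widetilde B_K^I=(\widetilde B^I)^{H_K}$. Frobenius is an isometric isomorphism $\widetilde B_K^I\to\widetilde B_K^{I/q}$.

Let $\tilde\tau$ be the automorphism of $W_E(\mathcal O_{\mathbb C_p^\flat})$ given by $\tau$ on $\mathcal O_E$ and by $x\mapsto x^{q_\tau}$ on Teichmüller lifts. Put $y_\tau=\tilde\tau(u)$. Then $\pi$ divides $y_\tau-u^{q_\tau}$, so $Y_\tau\mapsto y_\tau$ defines an equivariant map of norm at most one,
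$$\mathrm{ev}:R_b^I\to\widetilde B_K^I.$$
On $B_K^I$ it is the usual isometric embedding [B16, §3].

The zeros of $\mathrm{ev}(t_\tau)$ are simple and lie over a single point $\infty_\tau\in X_E$. These points are distinct. The residue maps at these zeros are
$$\theta_{\tau,n}=\theta\circ\varphi^{-n}\circ\tilde\tau^{-1}:\widetilde B_K^I\to\widehat K_\infty.$$
They are $\Gamma$-equivariant and $\tau^{-1}$-semilinear.

Fix $s_0=1/(q-1)$, and put $J=[s_0/q,s_0]$, $J'=\{s_0\}$ and $J''=\{s_0/q\}$. A **gluing datum** over $\widetilde B_K$ is a finite projective $\widetilde B_K^J$-module $\widetilde M^J$ with a continuous semilinear $\Gamma$-action, together with an equivariant isomorphism $\varphi^*\widetilde M^{J'}\cong\widetilde M^{J''}$ between its base changes.

We use the following published results.

**(F1)** [FF, Chapters 3, 9, 11; KL, §8]. The rings $\widetilde B_K^I$ are principal ideal domains. The category $\mathrm{Bun}_K$ is equivalent to the category of gluing data, by taking $H_K$-invariants in the associated $\widetilde B^I$-modules. These modules have no higher continuous $H_K$-cohomology.

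**(F2)** [B16, Proposition 2.10 and Theorem 4.4]. One has $\nabla_1=0$ on $\widehat K_\infty^{\rm la}$. For $I$ as in Theorem B, the locally analytic vectors of $\widetilde B_K^I$ killed by all $\nabla_\tau$ with $\tau\ne1$ form the dense subring $\bigcup_n\varphi^{-n}(B_K^{I/q^n})$.

**(F3)** [Por, §§5–6]. For a gluing datum and $I\in\{J,J',J''\}$, the module $\widetilde M^I$ is generated by its locally analytic vectors, and its higher locally analytic vectors vanish. Consequently, by [RR],
$$\varinjlim_mH^i(\Gamma,\widetilde M^I_m)=H^i(\Gamma,\widetilde M^I).$$

Porat uses $\mathbb Q_p$-coefficients, and we apply his results after restriction of scalars. His hypothesis that $K_\infty$ contain an unramified twist of the cyclotomic tower holds because $N_{E/\mathbb Q_p}\chi$ is such a twist of the cyclotomic character. By (F2) and (F3), the locally analytic vectors are dense in $\widetilde M^I$.

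## 3. Proof of Theorem B

The kernel of $\mathrm{ev}$ is stable under the $\nabla_\tau$. The target is a domain and $\mathrm{ev}(\xi_\tau)\ne0$, so the kernel is stable under the $\partial_\tau$. It is a proper horizontal ideal on a connected tube, hence zero.

Fix $I$ as in Theorem B. For integral $b$ and $n$ large relative to $b$, let $A_{n,b}^I$ be the Banach algebra $R_b^{I/q^n}$ with its supremum valuation $v_{n,b}$. We embed it in $\widetilde B:=\widetilde B_K^I$ by $\varphi^{-n}\circ\mathrm{ev}$. These algebras form a directed system whose transition maps, Frobenius and restriction, have norm at most one. The following proposition implies Theorem B.

**Proposition 3.1.** *Each $A_{n,b}^I$ is continuously contained in some $\widetilde B_m$. Each $\widetilde B_m$ is contained in some $A_{n,b}^I$, with $v_{n,b}\ge v_m$ on it. In particular, for $f\in\widetilde B^{\rm la}$ one has $v_{n,b}(f)=v(f)$ for all sufficiently large $(n,b)$.*

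*Proof.* The first assertion is Lemma 2.1(2), and the last follows from the second. We prove the second, and may enlarge $m$ to do so.

*Step 1: approximating the periods on a tube.* For every integer $\nu\geq1$ we find $n$, $b$ and elements $c_\tau\in\varphi^{-n}(\mathcal O_E[u])$ with
$$v_{n,b}(y_\tau-c_\tau)\ge\nu\qquad(\tau\neq 1).\tag{3.1}$$
In $R_b^{I/q^n}$, the element $y_\tau$ is the function $[\pi^n]^\tau(Y_\tau)$. Let $c_\tau$ be the function $[\pi^n]^\tau(Y^{q_\tau})$. For integral $x,x'$ we have
$$v\bigl([\pi]^\tau(x)-[\pi]^\tau(x')\bigr)\ge\min\bigl(1+v(x-x'),\ q\,v(x-x')\bigr).$$
On the tube, $v(Y_\tau-Y^{q_\tau})\ge bq^{-n}\min I$. Iterating $n$ times gives
$$v_{n,b}(y_\tau-c_\tau)\ge\min_{0\le k\le n}\bigl(k+bq^{-k}\min I\bigr).$$
This is at least $\nu$ as soon as $b\min I\ge\nu q^\nu$, independently of $n$. Choose such a $b$, and then choose $n$ large.

*Step 2: derivations.* Enlarge $m$ so that $y_\tau$, $t_\tau$ and $(\xi_\tau/t_\tau)^{\pm1}$ lie in $\widetilde B_m$. For $f\in\widetilde B^{\rm la}$, semilinearity and (F2) give
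$$\theta_{\tau,n}(\nabla_\tau f)=\nabla_1(\theta_{\tau,n}f)=0.$$
So $t_\tau$ divides $\nabla_\tau f$ in $\widetilde B$.

Multiplication by $t_\tau$ is a closed embedding, because the valuation of $\widetilde B$ is the minimum of the multiplicative valuations at the endpoints of $I$. Moreover, $\Gamma_m$ acts on $t_\tau$ by an analytic character. Hence the $\partial_\tau:=\xi_\tau^{-1}\nabla_\tau$ are commuting bounded derivations of $\widetilde B_m$. Choose $\kappa$ such that
$$v_m(\partial^kf/k!)\ge v_m(f)-\kappa|k|$$
for all $f\in\widetilde B_m$ and all multi-indices $k=(k_\tau)_{\tau\ne1}$.

*Step 3: expansion.* Apply Step 1 with $\nu>\kappa$, and put $h_\tau=y_\tau-c_\tau$. Choose $m'\ge m$ with $v_{m'}(h_\tau)\ge\nu$. For $f\in\widetilde B_m$ define
$$f_i=\sum_k(-h)^k\,\frac{\partial^{k+i}f}{k!\,i!}\in\widetilde B_{m'}.$$
Since $\partial_\rho h_\tau=\delta_{\rho\tau}$ for $\rho,\tau\neq1$, we have
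$$\partial_\tau f_i=0\ \ (\tau\ne1),\qquad v_{m'}(f_i)\ge v_m(f)-\kappa|i|,\qquad f=\sum_if_ih^i.$$

Consider the Banach subspace of $\widetilde B_{m'}$ killed by the $\partial_\tau$ with $\tau\ne1$. By (F2), it is the union of its intersections with the closed subrings $\varphi^{-n}(B_K^{I/q^n})$ of $\widetilde B$. By Baire's theorem it lies in one of them. Enlarge $n$ accordingly.

Since $\mathrm{ev}$ is isometric on $B_K^{I/q^n}$, we get $v_{n,b}(f_i)=v(f_i)\ge v_m(f)-\kappa|i|$. By (3.1), the series $\sum f_ih^i$ converges in $A_{n,b}^I$, and $v_{n,b}(f)\ge v_m(f)$. ∎

## 4. Proof of Theorem A

### 4.1. The equivalence

Define gluing data over $A_{n,b}$ in the same way as over $\widetilde B_K$. The Frobenius pullbacks of such a datum glue to a vector bundle on $T_{K,b}^{(0,s_0/q^n]}$.

This tube is a half-open annulus over an affinoid, and the bundle has presentations of one fixed size on all the pieces. Its global sections are therefore finite projective [KPX, Proposition 2.1.13], and form a $(\varphi,\Gamma)$-module. Conversely, a $(\varphi,\Gamma)$-module restricts to a gluing datum.

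Under this correspondence, increasing $n$ shrinks the annulus and increasing $b$ shrinks the tube. So the category of $(\varphi,\Gamma)$-modules over $\mathcal R_K$ is the colimit of the categories of gluing data over the $A_{n,b}$. By (F1), we must show that base change to $\widetilde B_K$ is an equivalence.

*Full faithfulness.* Let $M$ be a datum over some $A_{n_0,b_0}$, with base change $\widetilde M$. Choose $e_j\in M^I$ and $\lambda_j\in (M^I)^\vee$ with $x=\sum\lambda_j(x)e_j$ for all $x$. By Lemma 2.1(2), they are analytic on some $\Gamma_m$. For large $m$, a vector $x\in\widetilde M^I$ is therefore $\Gamma_m$-analytic if and only if all the $\lambda_j(x)$ are. Proposition 3.1 now gives:

$(*)$ *Each term of either of the systems $(M^I\otimes A^I_{n,b})_{n,b}$ and $(\widetilde M^I_m)_m$ is continuously contained in a term of the other.*

Apply this to an internal Hom. A morphism over $\widetilde B_K$ is a $\Gamma$-invariant vector, so it is defined over some $A^J_{n,b}$. Injectivity of $\mathrm{ev}$ shows that this descent is unique and respects the action and the gluing.

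*Essential surjectivity.* Let $\widetilde M$ be a datum over $\widetilde B_K$. The module $\widetilde M^J$ is free and its locally analytic vectors are dense. So it has a basis $e$ of locally analytic vectors.

For large $m$, both $e$ and its dual basis are $\Gamma_m$-analytic, so $e$ is a basis of $\widetilde M^J_m$ over $(\widetilde B_K^J)_m$. The abelian group $\Gamma$ acts continuously on $\widetilde M_m^J$. By Proposition 3.1, its matrices form a continuous cocycle with values in $\mathrm{GL}(A^J_{n,b})$ for a single pair $(n,b)$.

Over $J''$, both $e$ and $\varphi(e)$ are locally analytic bases. So the gluing matrix and its inverse are locally analytic, and they have entries in $A^{J''}_{n,b}$ after enlarging $(n,b)$. This descends $\widetilde M$ and proves A(1). ∎

### 4.2. Cohomology

Fix $b$. Put $I=[r/q,r]$ and $I''=\{r/q\}$, where $r=s_0/q^n$. We first check that restriction
$$[M^{(0,r]}\xrightarrow{\varphi-1}M^{(0,r/q]}]\longrightarrow[M^I\xrightarrow{\varphi-1}M^{I''}]$$
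is a quasi-isomorphism.

Suppose that $y\in M^{(0,r/q]}$ and $x_0\in M^I$ satisfy $(\varphi-1)x_0=y$ on $I''$. The recursion $x_{k+1}=\varphi(x_k)-y$ on $I/q^{k+1}$ extends $x_0$ uniquely to a solution on $(0,r]$. This gives bijectivity on $H^0$ and injectivity on $H^1$.

Now let $z\in M^{I''}$. The tube is quasi-Stein, so there are $x_k\in M^{I/q^k}$ with $x_{k+1}-x_k=\varphi^k(z)$ on the overlaps. The sections $\varphi(x_k)-x_{k+1}$ glue to an element whose restriction to $I''$ is $(\varphi-1)x_0-z$. This gives surjectivity on $H^1$.

The terms are Fréchet spaces, so the map remains a quasi-isomorphism on continuous cochains. The transition map that replaces $r$ by $r/q$ is homotopic to $\varphi$. Using $(*)$ and (F3), we obtain
$$H^i(M)=\varinjlim_mH^i\bigl(\Gamma,[\widetilde M_m^J\to\widetilde M_m^{J''}]\bigr)=H^i\bigl(\Gamma,[\widetilde M^J\to\widetilde M^{J''}]\bigr).$$
By (F1), this is the $G_K$-cohomology of the corresponding two-term complex $C(\mathcal V)$ over $\widetilde B^J$ and $\widetilde B^{J''}$, where $\mathcal V=\mathcal V(M)$. That complex computes $R\Gamma(X_E,\mathcal V)$.

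Put $\mathcal V_k=\mathcal V(k\sum_\tau\infty_\tau)$. For large $k$ we have $H^1(X_E,\mathcal V_k)=0$. The sequence $0\to\mathcal V\to\mathcal V_k\to\mathcal V_k/\mathcal V\to0$ then connects $C(\mathcal V)$, by equivariant quasi-isomorphisms of Banach complexes, with
$$[H^0(X_E,\mathcal V_k)\to t_{\rm cyc}^{-k}W_{\rm dR}^+/W_{\rm dR}^+].$$
These maps are compatible in $k$. The strict inductive limit is $[W_e\to W_{\rm dR}/W_{\rm dR}^+]$, and continuous cochains commute with this limit. This proves A(2). ∎

### 4.3. Integral overconvergence

Let $v_s$ denote the supremum valuation on the part $v(Y)=s$ of a fixed tube. It is a Gauss valuation: a monomial in $X$ and $Z$ with coefficient $a$ has valuation $v(a)+sw$, where the weight $w$ does not depend on $s$. We have $v_{s/q}(\varphi f)=v_s(f)$.

An element is integral if and only if $\liminf_{s\to0}v_s\ge0$. The same condition defines $\widetilde{\mathcal R}^{\rm int}\subset\widetilde{\mathcal R}$. An integral series satisfies $v_s\ge-\kappa s$ for some $\kappa$ and all small $s$. It follows, by increasing $b$, that $1+(Z_\tau)_\tau$ consists of units of $\mathcal R_K^{\rm int}$. So this ring is local. Modulo $\pi$, the map $\mathrm{ev}$ sets $Z=0$.

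Étale $\varphi$-modules over $\widetilde{\mathcal R}^{\rm int}$ are trivial [KL, Theorem 8.5.3]. Thus an étale $\varphi$-module $M_0$ over $\mathcal R_K^{\rm int}$ gives a free $\mathcal O_E$-module of the same rank,
$$\Lambda(M_0)=(M_0\otimes\widetilde{\mathcal R}^{\rm int})^{\varphi=1},$$
and its vector bundle is $\Lambda(M_0)\otimes\mathcal O_{X_E}$.

**Lemma 4.1.** *If $x\in(M_0\otimes\mathcal R_K)^{\varphi=1}$ and $\mathrm{ev}(x)\in\Lambda(M_0)$, then $x\in M_0$.*

*Proof.* In coordinates, $x=\Pi\varphi(x)$ with $\Pi$ integral. Hence $v_{s/q}(x)\ge v_s(x)-\kappa s$. So $v_s(x)$ is bounded below as $s\to0$, and $x\in M_0[1/\pi]$.

Suppose that $\pi^kx\in M_0\setminus\pi M_0$ with $k\ge1$. Its reduction modulo $\pi$ is a vector of power series in $Z$ that vanishes at $Z=0$. The Frobenius equation forces it to vanish to order $q^j$ for every $j$. It is therefore zero, a contradiction. ∎

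Applied to internal Homs, the lemma and A(1) show that $\Lambda(-)$ is fully faithful on étale $(\varphi,\Gamma)$-modules.

Now let $\Lambda$ be a representation, and let $M$ correspond to $\Lambda\otimes\mathcal O_{X_E}$. By the lemma, there is at most one étale $\varphi$-lattice $M_0\subset M$ with $\Lambda(M_0)=\Lambda$. Such a lattice is therefore $\Gamma$-stable. By uniqueness, Galois descent and locality of $\mathcal R_K^{\rm int}$, it suffices to construct it after a finite Galois extension of $K$.

The union of the $\widetilde B_L^J$ over finite extensions $L/K$ is dense in $\widetilde B^J$. After enlarging $K$, we can therefore choose a locally analytic basis of $\widetilde M^J$ whose matrix $U$, relative to a basis of $\Lambda$, satisfies $v(U-1)>0$. By Proposition 3.1, it gives a basis of $M$ on some $T_{K,b}^{[r/q,r]}$ whose gluing matrix $\Pi$ satisfies
$$v_{r/q}(\Pi-1)\geq\epsilon>0.$$

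Write $\Pi=1+Q+Q'$, where $Q$ collects the monomials whose coefficients are divisible by $\pi$. A monomial of $Q'$ has $v(a)\le0$, so $v(a)+rw\ge q(v(a)+rw/q)$. Thus $Q'$ converges on $[r/q,r]$, and
$$v_{r/q}(\varphi Q')=v_r(Q')\ge q\,v_{r/q}(Q').$$
Change the basis by $1+Q'$. The new gluing matrix is $1+Q$ plus an error of valuation at least $v_{r/q}(Q')+\epsilon$. Iterating, the base changes converge, and we reach $Q'=0$.

The resulting matrix $\Pi$ is congruent to $1$ modulo $\pi$. It converges on $(0,r/q]$, with $v_s(\Pi-1)>0$ throughout. So the basis extends over $(0,r]$ and spans an étale lattice $M_0$.

The matrix $U'$ of this basis relative to $\Lambda$ satisfies $U'=\varphi(U')\Pi^{-1}$, and $v_s(U'-1)>0$ on $[r/q,r]$. By induction $v_s(U'-1)>0$ for all $s\le r$. Hence $U'$ is invertible over $\widetilde{\mathcal R}^{\rm int}$, and $\Lambda(M_0)=\Lambda$. This proves A(3). ∎

## 5. Proof of Theorem C

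Fix an integer $b\ge q$ and an element $\sigma\ne1$ of $\mathrm{Gal}(E/\mathbb Q_p)$. We modify a highly ramified representation with finite image at $\infty_1$ and $\infty_\sigma$. If the result came from $\mathcal R_{E,b}$, the first modification would force certain horizontal sections to extend across the tube. The second modification would then have to be invariant under a ramification subgroup.

### 5.1. A ramified extension

Let $E'/E$ be unramified of prime degree different from $p$, with group $\Delta$. Write $U^j$ for the higher unit groups. Local class field theory gives a totally ramified extension $L/E'$, Galois over $E$, with group
$$P=U_{E'}^1/U_E^1U_{E'}^{b+1}.$$
Then $G=\mathrm{Gal}(L/E)=P\rtimes\Delta$ and $|P|\ge4$. Since $|\Delta|$ is prime to $p$, we have $P^\Delta=1$ and $[G,G]=P$. The field of norms of $L_\infty$ is therefore a Galois extension of that of $E_\infty$, with group $G$ and inertia group $P$.

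Write this field as $k'((X))$. Put $i(h)=v_X(h(X)-X)$ for $h\in P$. As $P$ is a $p$-group, $i(h)\ge2$. We claim that some $g_0\ne1$ in $P$ satisfies
$$\sum_{h\in P}\min(i(h),i(g_0))\ge(b+1)|P|.\tag{5.1}$$

The ramification group $G^b$ is the image of $U_{E'}^b$, and $\Delta$ acts nontrivially on it. So $H_E\cap G_E^b$, which contains $[G_E,G_E^b]$, has nontrivial image in $G$. By [W, §3.3], $H_E\cap G_E^b$ is the ramification group of the field of norms with upper index $\psi_{E_\infty/E}(b)\ge b$. Take $g_0\neq1$ in its image. The left side of (5.1) equals $|P|(1+\beta)$, where $\beta\ge b$ is the upper break of $g_0$ [Se, IV, §3]. This proves the claim.

Consider a $\mathbb C_p$-point $a$ of the $X$-annulus with $s=v(Y(a))=|P|\,v(a)$ sufficiently small. Let $a_h$, for $h\in P$, be its conjugates under the deck transformations. Then
$$v(a_h-a)=i(h)\,v(a)>v(a),\tag{5.2}$$
$$v(z-a)\ge i(g_0)\,v(a)\ \Longrightarrow\ v(Y(z)-Y(a))\ge(b+1)s.\tag{5.3}$$
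Indeed, a fixed element of $\pi\mathcal O_L^\dagger$ has valuation at least $1/2$ near the boundary, so both statements can be checked modulo $\pi$. The first is then the definition of $i(h)$. The second follows from (5.1) and the Weierstrass factorisation
$$Y(X')-Y(X)=(\text{unit})\cdot\prod_{h\in P}(X'-h(X))\quad\text{in }k'[[X,X']].$$

### 5.2. The representation

Let $D$ be the permutation representation $\mathbb Q[G/\Delta]$ modulo its invariant line. It has dimension $|P|-1$. Choose $\alpha\in L^\Delta$ that generates a normal basis of $L/E'$. This is possible because $L^\Delta\otimes_EE'=L$ and the condition is Zariski open. Define
$$F_1=\mathbb C_p\cdot\sum_{g\in P}g(\alpha)[g],\qquad F_\sigma=\ker\Bigl([g]\mapsto g(\alpha)-|P|^{-1}\mathrm{Tr}_{L/E'}\alpha\Bigr).$$
These are a line and a hyperplane in $D_{\mathbb C_p}$, stable under the diagonal action of $G_E$.

The $g(\alpha)$ are linearly independent over $E'$, and the matrix $(gh(\alpha))_{g,h\in P}$ is invertible. For the *linear* action of $P$ on $D_{\mathbb C_p}$, this gives:

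* **(i)** The $|P|$ lines $gF_1$ form a projective frame. Only the identity of $\mathrm{PGL}(D_{\mathbb C_p})$ fixes them all.
* **(ii)** The line $F_1$ lies in no proper subspace defined over $E$.
* **(iii)** The hyperplanes $gF_\sigma$ form a dual frame. In particular they are distinct.

Put $\mathcal V_0=D\otimes_{\mathbb Q}\mathcal O_{X_E}$. Let $\mathcal W\subset\mathcal V_0$ consist of the sections whose value at $\infty_\tau$ lies in $F_\tau$ for $\tau=1,\sigma$. Then $\mathcal W(\infty_1)$ is an equivariant bundle of degree zero.

This bundle is semistable. A subbundle $\mathcal G$ of positive degree would have smaller rank, and $\mathcal G\cap\mathcal V_0$ has colength at most one in $\mathcal G$. So $\mathcal G\cap\mathcal V_0$ would have degree zero, and would equal $D'\otimes_E\mathcal O$ for a proper subspace $D'\subset D_E$. As $\mathcal G\not\subset\mathcal V_0$, taking polar parts at $\infty_1$ gives $F_1\subset D'_{\mathbb C_p}$. This contradicts (ii).

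Hence $\mathcal W(\infty_1)=V\otimes_E\mathcal O_{X_E}$ for a representation $V$ of $G_E$. It becomes crystalline over $L$, since the bundle agrees with $\mathcal V_0$ away from the points $\infty_\tau$.

Suppose that it comes from $\mathcal R_{E,b}$. Multiplying by $t_1$, we obtain a $(\varphi,\Gamma)$-module $M$ over $\mathcal R_{E,b}$ with $\mathcal V(M)=\mathcal W$. We derive a contradiction.

### 5.3. A connection without poles

The bundle $\mathcal V_0$ corresponds to $N_0=(D\otimes\mathcal R_L)^{H_E}$. This module is stable under the $\partial_\tau$. Over $\mathcal R_L$ it has the basis given by $D$, which is horizontal and $\varphi$-invariant. By Theorem A(1), there are $b'>b$ and $r$ such that
$$t_1t_\sigma N_0\subset M\subset N_0\quad\text{on }T_{E,b'}^{(0,r]}.\tag{5.4}$$
Take $r$ small enough for (5.2) and (5.3). From now on we omit the superscript $(0,r]$.

Let $\mathcal D_\tau$ be the divisor $t_\tau=0$. Its geometric components in $T_{E,b}$ are the loci $Y_\tau=\zeta$ for torsion points $\zeta$. Each is a polydisc that meets $T_{E,b'}$ in a smaller polydisc. For $\tau=1$ this is clear. For $\tau\ne1$, use that $v(Y^{q_\tau}-\zeta)\ge bs$ is equivalent to $v(Y-\zeta^{1/q_\tau})\ge bs/q_\tau$ when $bs<1$. Pole orders along $\mathcal D_\tau$ can therefore be tested on $T_{E,b'}$.

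The operators $\partial_\tau=\xi_\tau^{-1}\nabla_\tau$ act on meromorphic sections of $M$. By (5.4) and the preceding paragraph,
$$N:=\sum_k\mathcal O\cdot\partial^kM\ \subset\ (t_1t_\sigma)^{-1}M\quad\text{on all of }T_{E,b}.$$
Here $k$ runs over multi-indices in all the embeddings. So $N$ is a vector bundle with integrable connection. It is the only $\partial$-stable lattice in the meromorphic sections of $M$, because two such lattices both equal their sum. Hence $N=N_0$ on $T_{E,b'}$. Since $\varphi$ is étale, also $\varphi^*N=N$.

For $\tau\in\{1,\sigma\}$, let $\mathcal F_\tau$ be the saturation of the image of $M$ in $N|_{\mathcal D_\tau}$. That image is stable under $\xi_\rho\partial_\rho$ for $\rho\ne\tau$. So $\mathcal F_\tau$ is a horizontal subbundle on $\mathcal D_\tau$.

Pull all of this back to $T_{L,b}$. Call the $\mathbb C_p$-points $\theta_{\tau,n}\circ\mathrm{ev}$ the *period points* of $\mathcal D_\tau$. They lie in $T_{L,b'}$, where $N=D\otimes\mathcal O$, and on no other $\mathcal D_\rho$. When working at such a point, we extend scalars along the embedding $E'\to\mathbb C_p$ that it defines.

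At a period point $x$, the fibre of $\mathcal F_\tau$ is the image of $\mathcal W$ in the fibre of $\mathcal V_0$ at $\infty_\tau$, which is $F_\tau$. Since $\mathcal F_\tau$ is pulled back from $T_{E,b}$, we can label the $P$-conjugates $x_g$ of $x$ so that
$$(\mathcal F_\tau)_{x_g}=gF_\tau.\tag{5.5}$$
The points $x_g$ all have the same coordinates $Y_\rho$. Their $X$-coordinates $a_g$ satisfy (5.2), as $i(g)=i(g^{-1})$.

### 5.4. Analytic continuation

Let $\mathcal E=\mathcal End(N)$.

**Proposition 5.1.** *The horizontal sections $\mathrm{End}(D)$ of $\mathcal E$ extend from $T_{L,b'}$ to $T_{L,c}$ for every rational $c>b$.*

*Proof.* Let $c_0\ge b$ be the infimum of those $c$ for which they extend, and suppose that $c_0>b$. Wherever they extend, they trivialise $\mathcal E$.

Choose a compact interval $I\subset(0,r]$ whose interior contains an interval $I_0=[r_0/q,r_0]$. Embed $\mathcal E$ over $T_{L,b}^I$ as a direct summand of a free module, and measure sections by their coordinates.

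Choose a period point $x\in\mathcal D_1$ with $s=v(Y(x))\in I_0$, and put $a=X(x)$. By (5.2), there are closed discs $\Omega\subset\Omega'$ around $a$, of radii $\varrho<\varrho'<|a|$, such that $\Omega$ contains every $a_g$. Over $\Omega'$, the tube $T_{L,c}$ is $\Omega'\times\mathbb B_c$, where $\mathbb B_c$ is the polydisc $v(Z_\tau)\ge cs$.

*Step 1: for some $c\in(b,c_0)$, the connection $\mathcal E$ on $\Omega\times\mathbb B_c$ is pulled back from $\mathbb B_c$.*

Let $\partial_X$ be the derivative with $Z$ fixed. Let $e$ run through finitely many generators of $\mathcal E$ on $\Omega'\times\mathbb B_b$. The norm of $\partial_X^ke/k!$ on $\Omega'\times\mathbb B_c$ is a log-convex function of $c$.

At $c=b$ this norm grows at most exponentially in $k$. For each $c>c_0$ it is $O(\varrho'^{-k})$, because the connection is trivial there. By interpolation, it is $o(\varrho^{-k})$ for some rational $c\in(b,c_0)$. The series
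$$\sum_k(a-X)^k\,\partial_X^ke/k!$$
then converge on $\Omega\times\mathbb B_c$. They give parallel transport from the slice $X=a$. This commutes with the $Z$-derivatives, which proves the claim.

*Step 2: $\mathcal E$ is trivial on $\Omega\times\mathbb B_c$.*

The slice $\{a_g\}\times\mathbb B_c$ lies in $\mathcal D_1$. On it, the endomorphisms preserving $\mathcal F_1$ form a horizontal subbundle of $\mathcal E$. By Step 1, this subbundle extends horizontally to $\Omega\times\mathbb B_c$. The extension is constant on $\Omega\times\mathbb B_{b'}$, so by (5.5) its fibre at $x$ is the stabiliser of $gF_1$.

The differential Galois group of $\mathcal E$ on $\Omega\times\mathbb B_c$ therefore acts on $\mathcal E_x=\mathrm{End}(D_{\mathbb C_p})$ by algebra automorphisms that preserve all these stabilisers. By (i) this group is trivial. So the sections $\mathrm{End}(D)$ extend to $\Omega\times\mathbb B_c$.

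*Step 3: a Hartogs argument.*

Let $f=\sum_if_i(X)Z^i$ be a coordinate of one of these sections, and let $c'>c_0$ be rational. Write $v_\Omega$ for the supremum valuation on $\Omega$. The series converges on $T^I_{L,c'}$ and on $\Omega\times\mathbb B_c$. So there is a constant $\kappa$ such that, for all $i$,
$$w_i(s'):=v_{s'}(f_i)+c's'|i|+\kappa\ge0\quad(s'\in I),\qquad v_\Omega(f_i)+cs|i|+\kappa\ge0.$$

Assume $f_i\ne0$. In what follows, the implied constants are independent of $i$, $c'$ and $\kappa$. The function $w_i$ is concave and nonnegative on $I$. Hence its two slopes at $s$ are $O(w_i(s))$, and $w_i(s)=O(w_i(s'))$ uniformly for $s'\in I_0$.

By the theory of Newton polygons, $f_i$ has $O(w_i(s))$ zeros on the circle $|X|=|a|$. Each contributes a bounded amount to $v_\Omega(f_i)-v_s(f_i)$. So this difference is $O(w_i(s))$, and
$$(c_0-c)s|i|\ \le\ v_\Omega(f_i)+c's|i|+\kappa\ =\ O(w_i(s)).$$
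Thus $w_i(s')\ge\eta s'|i|$ on $I_0$, for some $\eta>0$ independent of $i$ and $c'$. Taking $c'<c_0+\eta$, we find a rational $c''\in(b,c_0)$ such that all the sections extend to $T_{L,c''}^{I_0}$.

*Step 4: Frobenius.*

The sections are $\varphi$-invariant. By Lemma 2.1(1), pullback along $\varphi$ extends them over the intervals $I_0/q^k$. The normalised trace of $\varphi$ extends them over the intervals $q^kI_0\cap(0,r]$. These extensions agree on overlaps, because they agree on the thinner tube. So the sections extend to $T_{L,c''}$, which contradicts the definition of $c_0$. ∎

### 5.5. Proof of C(1)

By Proposition 5.1, $\mathcal E$ is the constant connection $\mathrm{End}(D)\otimes\mathcal O$ on $T_{L,b+1}$. Choose a period point $x\in\mathcal D_\sigma$ with $v(Y(x))$ small, and put $a=X(x)$.

Let $X$ vary in the disc $v(X-a)\ge i(g_0)v(a)$, keeping $Y_\tau=Y_\tau(x)$ fixed for all $\tau\ne1$. By (5.3), this disc stays inside $T_{L,b+1}$. It lies in $\mathcal D_\sigma$, and by (5.2) it contains both $x$ and $x_{g_0}$.

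The stabiliser of $\mathcal F_\sigma$ is a horizontal subbundle of $\mathcal E$ on this disc, so it is constant. By (5.5), $g_0F_\sigma=F_\sigma$. This contradicts (iii). ∎

### 5.6. Proof of C(2)

Let $E$ be unramified and $\pi=p$. Berger's ring $\mathcal R(\underline Y)$ consists of the functions on
$$\{0<v(Y)\le r,\quad v(Y_\tau)=q_\tau v(Y)\text{ for all }\tau\}$$
for small $r$. This region contains $T_{E,q}^{(0,r]}$. So $\mathcal R(\underline Y)\subset\mathcal R_{E,q}$, and Steingart's functor factors through this inclusion.

Berger allows coherent sheaves that are not locally free. However, one that yields a vector bundle of rank $n$ is locally free on the tube. Indeed, the divisors $\mathcal D_\tau$ are pairwise disjoint, because they lie at different radii. The $\nabla_\tau$ give the sheaf a connection on their complement, and a connection on each of their components. So the fibre dimension is constant on each of these strata. Each stratum over $E$ contains a point that factors through $\mathrm{ev}$, and there the dimension is $n$.

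Thus C(1), with $b=q$, shows that the functor is not essentially surjective.

For fullness, put $w=Y_\sigma/Y^{q_\sigma}$. The binomial series $\omega=w^{1/(q-1)}$ defines a unit of $\mathcal R_{E,q}$. On Berger's region, near the boundary, $\gamma(w)/w$ and $\varphi(w)/w^q$ are principal units. Their $(q-1)$-th roots therefore lie in $\mathcal R(\underline Y)$, and
$$\gamma(\omega)=\bigl(\gamma(w)/w\bigr)^{1/(q-1)}\omega,\qquad\varphi(\omega)=w\,\bigl(\varphi(w)/w^q\bigr)^{1/(q-1)}\omega.$$
So $\mathcal R(\underline Y)\,\omega$ is a $(\varphi,\Gamma)$-module whose equivariant bundle is trivial.

If the functor were full, this module would contain $1$, and $w$ would be a $(q-1)$-th power in $\mathcal R(\underline Y)$. At each radius a unit of this ring has a unique dominant monomial. The exponent of $Y_\sigma$ in $w$ is $1$, which is not divisible by $q-1\ge3$. Hence the functor is not full. ∎
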